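\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Stabilization of a 1D reaction-diffusion equation with delay boundary control by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prieur and Tr\'elat proved that a one-dimensional reaction-diffusion equation with delayed Dirichlet control can be exponentially stabilized in $H^1$ by a feedback designed on a finite-dimensional system, however long the delay. We give a short proof in which the closed loop is solved explicitly. The gain is defined by requiring that finitely many decaying separated solutions obey the feedback law. Counting the zeros of a polynomial shows that these solutions and the stable Dirichlet modes generate all trajectories. The proof needs no Lyapunov function, no pole-shifting theorem and no estimate for a forced equation.
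\end{abstract}

\section{Introduction and main result}

\subsection{Earlier work and statement of the theorem}

Krstic \cite{Krstic} stabilized an unstable reaction-diffusion equation with a long input delay by backstepping. Prieur and Tr\'elat \cite{PT} (see also \cite{BPT}) showed that the feedback can be designed on finitely many modes. They lift the boundary datum, check the Kalman condition, and place the poles after Artstein's reduction \cite{Artstein}. They then invert that reduction and build a Lyapunov functional for the whole equation.

Their method was extended to diagonal systems in \cite{LP} and to uncertain delays in \cite{LSP}. Munteanu \cite{Munteanu} replaces pole placement by an explicit gain, and refers to earlier work for the stable modes. The shortest complete argument that we know is that of Djebour, Takahashi and Valein \cite{DTV}, for abstract parabolic systems. It obtains the gain from the Fattorini--Hautus theorem and bounds the stable part by a Duhamel integral and fractional powers of the generator. For Dirichlet control it gives decay in $L^2$, at any prescribed rate.

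All these modal proofs have two stages: the unstable modes are stabilized, and the other modes are then estimated with the control acting as a source. In this note one lemma of linear algebra settles both stages.

Let $L>0$, $c\in L^\infty(0,L)$ and $D\geq0$. The system is
\begin{equation}\label{pde}
\begin{split}
&y_t=y_{xx}+c(x)y,\qquad t>0,\ x\in(0,L),\\
&y(t,0)=0,\qquad y(t,L)=u_D(t):=u(t-D),\\
&y(0,\cdot)=y^0\in L^2(0,L).
\end{split}
\end{equation}
The controller is switched on at a given time $t_0\geq0$, and $u(t)=0$ for $t\leq t_0$. The choice made in \cite{PT} is $t_0=D$.

\begin{theorem}\label{main}
For every $\mu>0$ there exist a linear feedback, built from a finite-dimensional autonomous linear control system with input delay, and a constant $C>0$ with the following property. For every $y^0\in L^2(0,L)$, the closed-loop system has a unique solution, and for all $t>0$
\begin{equation}\label{decay}
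\|y(t)\|_{H^1}+|u(t)|\leq C(1+t^{-1/2})\,e^{-\mu t}\|y^0\|_{L^2}.
\end{equation}
If $y^0\in H^1_0(0,L)$, the right-hand side may be replaced by $Ce^{-\mu t}\|y^0\|_{H^1}$.
\end{theorem}

This contains \cite[Theorem 1]{PT}. The finite-dimensional system is \eqref{ode} below, and the feedback is \eqref{law}.

\subsection{Idea of the design and organization of the paper}

For every $\sigma$ outside the Dirichlet spectrum, the equation has a separated solution $e^{\sigma t}\varphi_\sigma(x)$ with boundary value $e^{\sigma t}$. If $n$ modes have to be controlled, we take $n+1$ such solutions that decay, and we choose the $n+1$ entries of the gain so that each of them obeys the feedback law. A combination of them matches the boundary value and the first $n$ modes of any given state. What remains is invisible to the controller and decays freely.

The ingredients are known. The spectral splitting is classical \cite{Russell}, the use of $u'$ as an input is taken from \cite{CT,PT}, and the predictor comes from \cite{MO,Artstein}. Karafyllis \cite{Karafyllis} uses the profiles $\varphi_\sigma$ and formula \eqref{coef} to lift boundary data in a Lyapunov design without delay. Related shifted lifts appear in \cite{Barbu,Munteanu}, and Lemma \ref{basis} is a form of the invertibility of Cauchy matrices, close to \cite[Proposition 3.1]{Munteanu}. Defining a gain through closed-loop eigenvectors is the principle of eigenstructure assignment \cite{Moore}; see \cite{Sun,BH} for related constructions in infinite dimension. Our contribution is to combine these ingredients so that the stability analysis reduces to the explicit formula \eqref{sol}.

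Section \ref{secproof} contains the entire proof. Section \ref{secex} works out an example. Section \ref{secgain}, which is not needed for Theorem \ref{main}, extends the argument to every stabilizing gain, including that of \cite{PT}. Section \ref{secconcl} concludes.

\section{The feedback and the proof of Theorem \ref{main}}\label{secproof}

\subsection{Reduction to finitely many modes}

Let $A=\partial_{xx}+c$, with domain $H^2(0,L)\cap H^1_0(0,L)$. We use the following standard facts of Sturm--Liouville theory. The space $L^2(0,L)$ has an orthonormal basis $(e_j)_{j\geq1}$ of eigenfunctions of $A$, with eigenvalues $\lambda_1>\lambda_2>\cdots\to-\infty$. Writing $f_j=\langle f,e_j\rangle$, the space $H^1_0(0,L)$ consists of the $f$ for which $\sum_j(1+|\lambda_j|)f_j^2$ is finite, and this sum is equivalent to $\|f\|_{H^1}^2$.

Set $b_j=-e_j'(L)$. Since $e_j(L)=0$, uniqueness for the Cauchy problem gives $b_j\neq0$. For $f\in H^2(0,L)$ with $f(0)=0$, two integrations by parts give
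\begin{equation}\label{green}
\langle f''+cf,e_j\rangle=\lambda_jf_j+b_jf(L).
\end{equation}
Accordingly, a solution of \eqref{pde} is understood in the usual weak sense: $y\in C([0,\infty);L^2)$, $y(0)=y^0$ and
\begin{equation}\label{modes}
y_j'=\lambda_jy_j+b_ju_D\qquad(j\geq1).
\end{equation}
It is therefore determined by $y^0$ and $u$. Controls will be locally absolutely continuous.

Let $n\geq0$ be the number of eigenvalues $\lambda_j\geq-\mu$, and set $X=(u_D,y_1,\dots,y_n)^\top$. By \eqref{modes}, $X$ solves a finite-dimensional autonomous system with the delayed input $u'$:
\begin{equation}\label{ode}
X'(t)=\Lambda X(t)+Bu'(t-D),
\end{equation}
$$
\Lambda=\begin{pmatrix}0&&&\\ b_1&\lambda_1&&\\ \vdots&&\ddots&\\ b_n&&&\lambda_n\end{pmatrix},
\qquad B=\begin{pmatrix}1\\0\\ \vdots\\0\end{pmatrix}.
$$

The other modes will enter only through their free evolution
$$
S(t)f=\sum_{j>n}e^{\lambda_jt}f_je_j .
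$$
Below, $C$ denotes constants independent of $t$ and of the data. We have
\begin{equation}\label{free}
\begin{aligned}
\|S(t)f\|_{H^1}&\leq Ce^{-\mu t}\|f\|_{H^1}&&(f\in H^1_0),\\
\|S(t)f\|_{H^1}&\leq Ct^{-1/2}e^{-\mu t}\|f\|_{L^2}&&(f\in L^2).
\end{aligned}
\end{equation}
Indeed, $\rho_j=-\lambda_j-\mu$ is positive for $j>n$, which gives the first bound. The second follows from $1+|\lambda_j|\leq C\rho_j$ and $\rho_je^{-2\rho_jt}\leq1/t$.

\subsection{Design of the feedback on the finite-dimensional part}

Suppose that $\sigma$ is not an eigenvalue of $A$. The solution of $\varphi''+c\varphi=\sigma\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$ then does not vanish at $L$. Dividing it by its value at $L$ gives $\varphi_\sigma\in H^2(0,L)$ with
$$
\varphi_\sigma''+c\varphi_\sigma=\sigma\varphi_\sigma,\qquad \varphi_\sigma(0)=0,\qquad\varphi_\sigma(L)=1.
$$
Thus $e^{\sigma t}\varphi_\sigma$ solves the equation with boundary value $e^{\sigma t}$. By \eqref{green},
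\begin{equation}\label{coef}
\langle\varphi_\sigma,e_j\rangle=\frac{b_j}{\sigma-\lambda_j},
\end{equation}
so the vector $X$ of this solution is $e^{\sigma t}V(\sigma)$, where
$$
V(\sigma)=\Big(1,\frac{b_1}{\sigma-\lambda_1},\dots,\frac{b_n}{\sigma-\lambda_n}\Big)^{\!\top}.
$$
Fix distinct real numbers $\sigma_0,\dots,\sigma_n<-\mu$, none of which is an eigenvalue of $A$.

\begin{lemma}\label{basis}
The vectors $V(\sigma_0),\dots,V(\sigma_n)$ form a basis of $\R^{n+1}$.
\end{lemma}

\begin{pf}
Let $(\alpha_0,\dots,\alpha_n)$ be orthogonal to all of them. The function $\alpha_0+\sum_{j=1}^n\alpha_jb_j/(s-\lambda_j)$ has $n+1$ zeros, and its product with $\prod_{j=1}^n(s-\lambda_j)$ is a polynomial of degree at most $n$. It therefore vanishes identically. Its limit $\alpha_0$ at infinity and its residues $\alpha_jb_j$ are zero, so every $\alpha_j$ is zero.
\end{pf}

We can thus define a row vector $K$ by
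\begin{equation}\label{gain}
KV(\sigma_k)=\sigma_k,\qquad k=0,\dots,n.
\end{equation}
For $t>t_0$, the feedback is
\begin{equation}\label{law}
\begin{split}
u'(t)&=KP(t),\\
P(t)&=e^{D\Lambda}X(t)+\int_{t-D}^te^{(t-s)\Lambda}Bu'(s)\,ds .
\end{split}
\end{equation}
It uses only the present value of $X$ and past inputs. Variation of constants in \eqref{ode} gives $P(t)=X(t+D)$, for any control. With $T=t_0+D$, closing the loop is therefore equivalent to imposing
\begin{equation}\label{loop}
u_D=0\ \text{ on }[0,T],\qquad u_D'=KX\ \text{ on }(T,\infty).
\end{equation}

\subsection{Exponential stability of the whole closed loop}

\noindent\textbf{Uniqueness.} By \eqref{loop}, $y(t)=\sum_{j\geq1}e^{\lambda_jt}y^0_je_j$ on $[0,T]$, and $X'=(\Lambda+BK)X$ afterwards. This determines $X$, hence its first component $u_D$, hence $y$.

\smallskip
\noindent\textbf{The solution.} On $[0,T]$, take the free solution just written. Use Lemma \ref{basis} to expand
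$$
X(T)=\sum_{k=0}^na_kV(\sigma_k),\quad\text{and set}\quad\psi=\sum_{k=0}^na_k\varphi_{\sigma_k}.
$$
The components of this expansion say that $\psi(L)=\sum_ka_k=0$ and that $y(T)-\psi$ is orthogonal to $e_1,\dots,e_n$. For $t\geq T$, set $u_D(t)=\sum_ka_ke^{\sigma_k(t-T)}$ and
\begin{equation}\label{sol}
y(t)=\sum_{k=0}^na_ke^{\sigma_k(t-T)}\varphi_{\sigma_k}+S(t-T)\big(y(T)-\psi\big).
\end{equation}
Both $u_D$ and $y$ are then continuous at $T$. Each term of \eqref{sol} solves the equation, and the last one contributes neither to the boundary value nor to the first $n$ modes. So $y$ solves \eqref{pde}, with $X(t)=\sum_ka_ke^{\sigma_k(t-T)}V(\sigma_k)$. By \eqref{gain},
$$
KX(t)=\sum_{k=0}^na_k\sigma_ke^{\sigma_k(t-T)}=u_D'(t),
$$
which is \eqref{loop}.

\smallskip
\noindent\textbf{Decay.} We have $|a_k|\leq C\|y^0\|_{L^2}$. Hence $|u(t)|\leq Ce^{-\mu t}\|y^0\|_{L^2}$, and $\psi\in H^1_0(0,L)$ satisfies $\|\psi\|_{H^1}\leq C\|y^0\|_{L^2}$. Since $S(t-T)y(T)=S(t)y^0$, formula \eqref{sol} and the first bound in \eqref{free}, applied to $\psi$, give
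$$
\|y(t)-S(t)y^0\|_{H^1}\leq Ce^{-\mu t}\|y^0\|_{L^2}
$$
for $t\geq T$. This also holds on $[0,T]$, where the difference is the finite sum $\sum_{j\leq n}e^{\lambda_jt}y^0_je_j$. Applying \eqref{free} to $y^0$ gives both estimates of Theorem \ref{main}.\hfill$\Box$

\begin{remark}\rm
The solution is continuous on $(0,\infty)$ with values in $H^1$, so the boundary conditions hold pointwise. Formula \eqref{sol} also remains valid for any state $(y(T),u_D(T))\in L^2\times\R$, with $\psi(L)=u_D(T)$. The decay therefore does not depend on the input being zero before $t_0$.
\end{remark}

\section{A worked example}\label{secex}

Take the data simulated in \cite{PT}: $c=1/2$, $L=2\pi$, $D=t_0=1$ and $y^0(x)=x(L-x)$. Then
$$
e_j(x)=\frac{\sin(jx/2)}{\sqrt\pi},\quad\lambda_j=\frac12-\frac{j^2}4,\quad b_1=\frac1{2\sqrt\pi},
$$
and $n=1$ for $\mu<1/2$. The choice $\sigma_0=-17/16$, $\sigma_1=-41/16$ gives the profiles $\sin(5x/4)$ and $-\sin(7x/4)$. Solving \eqref{gain}, we find
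$$
K=\Big(-\frac{31}8,\ -\frac{945\sqrt\pi}{128}\Big).
$$
Here $T=2$ and $y_1(T)=32\sqrt{e/\pi}$, so $a_1=-a_0=315\sqrt e/2$. The boundary value produced by the feedback is exactly
$$
u_D(t)=\frac{315\sqrt e}{2}\Big(e^{-41(t-2)/16}-e^{-17(t-2)/16}\Big),\quad t\geq2 .
$$

\section{Extension to every stabilizing gain}\label{secgain}

The gain \eqref{gain} gives $\Lambda+BK$ the simple real eigenvalues $\sigma_k$, which lie outside the spectrum of $A$. Multiple, complex or resonant eigenvalues are handled by replacing the sum in \eqref{sol} with a contour integral, in the spirit of the classical solution of Sylvester's equation \cite{Rosenblum}.

\begin{proposition}\label{anygain}
The conclusions of Theorem \ref{main} hold for the feedback \eqref{law} whenever all eigenvalues of $F=\Lambda+BK$ have real part less than $-\mu$.
\end{proposition}

\begin{pf}
Uniqueness and the solution on $[0,T]$ are unchanged. For $t\geq T$, set $\xi(t)=e^{(t-T)F}X(T)$, with components $\xi_0,\dots,\xi_n$, and let $u_D=\xi_0=B^\top\xi$.

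Choose $\nu>\mu$ and a circle $\Gamma\subset\{\operatorname{Re}s\leq-\nu\}$, centered on the real axis, that encloses the spectrum of $F$ and meets no $\lambda_j$. The profile $\varphi_s$ is defined for $s\in\Gamma$ as before, and is continuous in $s$ with values in $H^2$. Set
$$
h(t)=\frac1{2\pi i}\oint_\Gamma e^{s(t-T)}\,B^\top(sI-F)^{-1}X(T)\,\varphi_s\,ds .
$$
This is a real superposition of separated solutions. It solves the equation and vanishes at $0$, and Cauchy's formula gives $h(t,L)=u_D(t)$. Moreover,
$$
\|h(t)\|_{H^1}+|\xi(t)|\leq Ce^{-\nu t}\|y^0\|_{L^2}.
$$
For $1\leq j\leq n$, both $h_j$ and $\xi_j$ solve \eqref{modes}. Their difference is a multiple of $e^{\lambda_jt}$ with $\lambda_j\geq-\mu>-\nu$, so it is zero.

Thus $\psi=h(T)$ lies in $H^1_0(0,L)$ and has the same first $n$ modes as $y(T)$. The function $y(t)=h(t)+S(t-T)(y(T)-\psi)$ therefore continues the solution, with $X=\xi$, and \eqref{loop} holds. The decay estimates follow exactly as in Section \ref{secproof}.
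\end{pf}

\begin{remark}\rm
This covers the controller of \cite{PT}. Take $\mu$ so small that $n$ is the number of nonnegative eigenvalues. Their finite-dimensional state consists of $u_D$ and the first $n$ modes of $y-xu_D/L$, so it equals $RX$ for an invertible matrix $R$. Their Artstein variable is $Re^{-D\Lambda}P$. Their law with gain $K_1$ is thus \eqref{law} with $K=K_1Re^{-D\Lambda}$, and their Hurwitz closed-loop matrix is similar to $F$. Proposition \ref{anygain} applies after decreasing $\mu$ if necessary.
\end{remark}

\section{Conclusion}\label{secconcl}

Once the predictor has removed the delay, the closed loop can be solved by separation of variables. The same basis of $\R^{n+1}$ defines the gain and expands the solution, so existence and $H^1$ decay are read from one formula. The argument uses the linearity of the equation and an exactly known constant delay. It does not produce a Lyapunov functional, and for disturbances or uncertain delays the estimates of \cite{LP,LSP} remain the appropriate tools.

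\end{document}
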